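\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal bounds in a variation of the BFC-theorem]{Finite-by-nilpotent groups: optimal bounds in a variation of the BFC-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F12, 20F14, 20F24}

\begin{abstract}
Let $G$ be a group in which, for each $a\in G$, there are at most $n$ commutators of the form $[a,x_1,\dots,x_k]$. Shumyatsky proved that the order of $\gamma_{k+1}(G)$ is bounded in terms of $k$ and $n$. We bound it in terms of $n$ alone, showing that $\log|\gamma_{k+1}(G)|\leq Cn^{\log_32}$ for an absolute constant $C$. Apart from the value of $C$, this is the best bound that does not involve $k$. For $k\leq\log n$ we obtain the bound $(C\log n/k)^{k+1}$, again optimal apart from $C$. We also extend the theorem to every outer commutator word, with a suitably chosen variable being fixed, and show that the variable cannot be chosen arbitrarily.
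\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $k$ a positive integer. Following \cite{shu}, for $a\in G$ we put
$$X_k(a)=\{[a,x_1,\dots,x_k];\ x_1,\dots,x_k\in G\},\qquad |a|_k=|X_k(a)|,$$
the commutators being left-normed. For $k=1$ the number $|a|_k$ is the size of the conjugacy class of $a$. The BFC-theorem of B. H. Neumann \cite{bhn} says that $G'$ is finite if these sizes are bounded by some number $n$. Explicit estimates were given in \cite{wie,nvl,sesha}, and Guralnick and Mar\'oti \cite{guma} showed that
\begin{equation}\label{gm}
\log|G'|\leq\tfrac12(7+\log n)\log n.
\end{equation}
Logarithms are to base 2 unless another base is shown.

Shumyatsky \cite[Theorem 1.1]{shu} proved that if $|x|_k\leq n$ for all $x\in G$, then the term $\gamma_{k+1}(G)$ of the lower central series has finite order bounded by a function of $k$ and $n$. The function is not made explicit there. The proof uses an earlier theorem of Detomi, Donadze, Morigi and Shumyatsky \cite{ddms}, in which the last entry of the commutator is fixed instead of the first. Our main result gives explicit estimates and removes the dependence on $k$.

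\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $G$ is a group such that $|x|_k\leq n$ for all $x\in G$, then
\begin{enumerate}
\item $\log|\gamma_{k+1}(G)|\leq Cn^{\log_32}$;
\item $\log|\gamma_{k+1}(G)|\leq\bigl(C(1+\frac{\log n}{k})\bigr)^{k+1}$.
\end{enumerate}
\end{theorem}

Write $b(k,n)$ for the largest value of $\log|\gamma_{k+1}(G)|$ among the groups satisfying this hypothesis. Both estimates have counterparts from below.

\begin{theorem}\label{lower} Let $n\geq2$. Then
\begin{enumerate}
\item $b(k,n)\geq\frac12n^{\log_32}$ for all sufficiently large $k$;
\item $b(k,n)\geq\bigl(\frac{\log n}{3k}\bigr)^{k+1}$ for all $k$.
\end{enumerate}
\end{theorem}

Thus, up to absolute constant factors, $\max_kb(k,n)$ equals $n^{\log_32}$, and $b(k,n)^{1/(k+1)}$ equals $(\log n)/k$ throughout the range $k\leq\log n$. In particular, for fixed $k$ the order of magnitude of $b(k,n)$ is $(\log n)^{k+1}$. We do not determine $b(k,n)$ for an individual $k$ which exceeds $\log n$ but is too small for Theorem \ref{lower}(1).

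Our first step is to count the commutators themselves, and this can be done in greater generality. The \emph{outer commutator words} are defined recursively: a variable is one, and so is $[u,v]$ when $u$ and $v$ are outer commutator words with no variable in common. Examples are the lower central words $\gamma_k=[x_1,\dots,x_k]$ and the derived words $\delta_k$, whose values generate $G^{(k)}$. The subgroup generated by the values of a word $w$ is denoted by $w(G)$.

\begin{theorem}\label{count}
Let $w$ be an outer commutator word in at least two variables, one of which is $x$. Suppose that in a group $G$ the word $w$ takes at most $n$ values whenever $x$ is fixed, and at most $m$ values whenever all the variables other than $x$ are fixed. Then $w$ takes at most $mn^2$ values in $G$.
\end{theorem}

Let us call a variable $x$ of $w$ \emph{paired} if $[x,y]$ or $[y,x]$ occurs in the construction of $w$ for some variable $y$. Every outer commutator word in at least two variables has a paired variable. The first variable of $\gamma_{k+1}$ is paired, and so are all the variables of $\delta_k$ for $k\geq1$.

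\begin{corollary}\label{outer}
Let $x$ be a paired variable of an outer commutator word $w$. If $w$ takes at most $n$ values in $G$ whenever $x$ is fixed, then it takes at most $n^3$ values in $G$, and $|w(G)|\leq n^{3n^3}$.
\end{corollary}

This already contains Shumyatsky's theorem, with a bound free of $k$ and a short proof. Some restriction on $x$ is necessary: in Section \ref{examples} we show that for $w=[x,\delta_2]$ the subgroup $w(G)$ can be infinite.

To obtain the optimal bounds we treat separately the nilpotent residual, which turns out to be small, and the case of $p$-groups. The latter is reduced to questions on multilinear maps, where the exponent $\log_32$ comes from a sumset inequality of Woodall and of Hajela and Seymour. The classification of finite simple groups enters only through \eqref{gm} and Theorem \ref{simple}. It is not needed for Theorem \ref{count} or Corollary \ref{outer}.

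{\bf Notation.} We use $[a,b]=a^{-1}b^{-1}ab$. If ${\bf y}=(y_1,\dots,y_k)$, then $[g,{\bf y}]$ means $[g,y_1,\dots,y_k]$, and $[g,{}_ky]$ is the case where all $y_i$ equal $y$. We put
$$Y_k(a)=\{[x_1,a,x_2,\dots,x_k];\ x_1,\dots,x_k\in G\}.$$
Random elements of finite sets are uniformly distributed. Throughout, $\alpha=\log_32$ and $\beta=\log_43$, so that $2\alpha\beta=1$ and $\alpha,\beta<1$.

\section{Preliminaries}

We begin with the results to be quoted. The first is due to Fern\'andez-Alcober and Morigi \cite[Theorem A]{fam}, who in fact prove slightly more.

\begin{theorem}\label{concise}
If an outer commutator word $w$ takes at most $m$ values in a group $G$, then $|w(G)|\leq m^m$.
\end{theorem}

The next inequality was found independently by Woodall \cite{woodall} and by Hajela and Seymour \cite{hase}.

\begin{theorem}\label{cube}
If $A,B\subseteq\{0,1\}^N\subseteq\mathbb Z^N$, then $|A+B|\geq(|A||B|)^\beta$.
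\end{theorem}

For the three assertions below see \cite{asgu}, \cite{lost} and \cite[Section 6.1]{gls} respectively.

\begin{theorem}\label{simple}
Let $S$ be a non-abelian finite simple group. Then $S$ is generated by two elements, every element of $S$ is a commutator, and the Schur multiplier of $S$ has order at most $|S|$.
\end{theorem}

The following two lemmas are forms of the calculations in \cite[Lemma 5.1]{shu}. In the first it is essential that $t$ and ${\bf b}'$ do not depend on $g$.

\begin{lemma}\label{shift}
Let $w=w(x,{\bf z})$ be an outer commutator word, $a\in G$, and ${\bf b}$ a tuple of elements of $G$. There are $t\in G$ and a tuple ${\bf b}'$, whose entries are conjugate to the respective entries of ${\bf b}$, such that
$$w(ga,{\bf b})=w(g^t,{\bf b}')\,w(a,{\bf b})\quad\text{for all }g\in G.$$
\end{lemma}
\begin{proof}
This is clear for $w=x$. Otherwise $w=[u,v]$ or $w=[v,u]$, where $x$ occurs in $u$. Put $r=u(a,{\bf b})$ and $s=v({\bf b})$. By induction $u(ga,{\bf b})=cr$, where $c$ has the form $u(g^t,{\bf b}')$. Now
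$$[cr,s]=[c,s]^r[r,s],\qquad [s,cr]=[s,c]^{r[r,s]}[s,r],$$
and the conjugating elements are independent of $g$.
\end{proof}

\begin{lemma}\label{pair}
Suppose that $[x,y]$ occurs in the construction of an outer commutator word $w$, where $x,y$ are variables. The values of $w$ with $y=a$ are the inverses of the values with $x=a$. In particular, $|Y_k(a)|=|a|_k$.
\end{lemma}
\begin{proof}
For $w=[x,y]$ use $[b,a]=[a,b]^{-1}$. The general case follows by induction from the identities $[c,s]^{-1}=[c^{-1},s^c]$ and $[s,c]^{-1}=[s^c,c^{-1}]$, since a conjugate of a value of a word is a value of that word.
\end{proof}

We also need a version of Schur's theorem which takes account of the number of generators.

\begin{lemma}\label{schur}
If $R=\langle x_1,\dots,x_d\rangle$ is a finite group and $d\geq1$, then $|R'|\leq[R:Z(R)]^{d+1}$.
\end{lemma}
\begin{proof}
Running through a chief series from $Z(R)$ to $R$, we see that it suffices to prove $|[A,R]/[B,R]|\leq|A/B|^{d+1}$ for each chief factor $A/B$. Factor out $[B,R]$, so that $B$ is central.

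Suppose that $A/B$ is abelian, and choose $v\in A\setminus B$. Then $A=\langle v^R\rangle B$ and $A'$ is central, so $[v^g,u]=[v,u^{g^{-1}}]$ for $u\in A$ and $g\in R$. Hence $u\mapsto[v,u]$ induces a homomorphism of $A/B$ onto $A'$. Modulo $A'$ we have $[A,R]=[A,x_1]\cdots[A,x_d]$, and each factor is again a homomorphic image of $A/B$. This gives the required bound.

If $A/B$ is non-abelian, then $A=A'B$. Thus $[A,R]\leq A'$, and $A'$ is a perfect central extension of $A/B$. The multiplier of a direct product of perfect groups is the product of their multipliers, so $|A'|\leq|A/B|^2$ by Theorem \ref{simple}.
\end{proof}

\section{Words with few values when a variable is fixed}

Theorem \ref{count} is proved by averaging over $G$. The next lemma makes this possible when $G$ is infinite. We use the basic properties of amenable groups, for which see \cite{green}.

\begin{lemma}\label{amenable}
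Under the hypotheses of Theorem \ref{count} the group $G$ is amenable.
\end{lemma}
\begin{proof}
Write $w=[u,v]$ or $w=[v,u]$, with $x$ occurring in $u$. For a large enough $d$ every $\delta_d$-value is both a $u$-value and a $v$-value. So if $s$ is a $\delta_d$-value, only finitely many elements $[s,q]$ arise as $q$ ranges over the $\delta_d$-values.

Let $H$ be generated by a finite set $S$ of $\delta_d$-values. For each $s\in S$ the set $S^H$ lies in finitely many right cosets of $C_H(s)$, and therefore it lies in finitely many cosets of $Z(H)$. Thus $H/Z(H)$ is generated by a finite normal subset, and its centre has finite index. Hence $H$ is virtually nilpotent. It follows that $G^{(d)}$ is a directed union of amenable groups. Since $G/G^{(d)}$ is soluble, $G$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Lemma \ref{amenable} there is a mean $f\mapsto\int f(g)\,dg$ on the bounded real functions on $G$ which is invariant under left and right translations, and hence under conjugation. Let $\mu$ be the associated finitely additive probability measure. Write $X(g)$ for the set of values of $w$ with $x=g$, and for $u\in G$ put
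$$\pi(u)=\mu\{g\in G;\ u\in X(g)\}.$$
For each finite set $U\subseteq G$ we have
\begin{equation}\label{mass}
\sum_{u\in U}\pi(u)=\int|U\cap X(g)|\,dg\leq n.
\end{equation}

Given a value $v=w(a,{\bf b})$, define $f_v(g)=\sum_{c\in X(g)}\pi(cv)$. Choose $t$ and ${\bf b}'$ as in Lemma \ref{shift}. The term with $c=w(g^t,{\bf b}')$ shows that $f_v(g^t)\geq\pi(w(ga,{\bf b}))$. The function $g\mapsto w(g,{\bf b})$ takes at most $m$ values $u$. If it takes the value $u$ on a set of measure $q_u$, then $\sum q_u=1$ and $\pi(u)\geq q_u$. By invariance,
$$\int f_v(g)\,dg\geq\int\pi(w(g,{\bf b}))\,dg=\sum_uq_u\pi(u)\geq\sum_uq_u^2\geq\frac1m.$$
On the other hand, if $V$ is a finite set of values of $w$, then \eqref{mass} gives
$$\sum_{v\in V}f_v(g)=\sum_{c\in X(g)}\ \sum_{u\in cV}\pi(u)\leq n^2$$
for every $g$. Taking the mean, we obtain $|V|\leq mn^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{outer}]
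Let $x$ be paired with $y$. By Lemma \ref{pair} the word takes at most $n$ values whenever $y$ is fixed. So Theorem \ref{count} applies with $m=n$, and Theorem \ref{concise} bounds the order of $w(G)$.
\end{proof}

\section{The nilpotent residual}

Here we show that the last term $\gamma_\infty(G)$ of the lower central series satisfies a much stronger bound than $\gamma_{k+1}(G)$ does. The use of average sizes of fixed-point spaces in such problems comes from \cite{nvl}.

\begin{theorem}\label{residual}
If $G$ is a finite group with $|x|_k\leq n$ for all $x\in G$, then $\log|\gamma_\infty(G)|\leq160(\log n)^3$.
\end{theorem}
\begin{proof}
We may assume that $R=\gamma_\infty(G)\neq1$, so that $n\geq2$. Choose $c>k$ with $R=\gamma_c(G)$, and let $X$ be the set of $\gamma_c$-values. It generates $R$. An element $b\in X$ can be written as $[a,x_1,\dots,x_{k-1}]$, and then $b^{-1}b^G\subseteq X_k(a)$. Hence $|b^G|\leq n$, as was noted in \cite{shu}.

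1. \emph{The group $M=R/R'$ has order at most $n^2$.} For $g\in G$ the elements $[y,{}_{c-1}g]$ with $y\in M$ form a subgroup $M_g$. Each of them is the image of an element of $X\cap Y_k(g)$, so $|M_g|\leq n$.

Let $P$ be the Sylow $p$-subgroup of $M$, and $Q$ the Hall $p'$-subgroup of the nilpotent group $G/R$. We have $P=[P,G]$, and $G$ acts on $P/[P,Q]$ as a $p$-group. Hence $P=[P,Q]$. By coprime action no composition factor of the $Q$-module $P$ is trivial. Let $q\in Q$ be the $p'$-part of $gR$. Since $g$ has no non-trivial fixed points on $[P,q]$, the map $y\mapsto[y,g]$ is a bijection of $[P,q]$. So $[P,q]\leq M_g$.

Given a composition factor $V$ of the $Q$-module $P$, choose $z\in Q$ inducing a non-trivial central element of $Q/C_Q(V)$. Then $C_V(z)=1$, whence $C_V(q)\cap C_V(qz)=1$ and $|C_V(q)||C_V(qz)|\leq|V|$. If $g$ is random in $G$, then $q$ is random in $Q$, and so the mean of $\log|C_V(q)|$ is at most $\frac12\log|V|$. It follows that the mean of $\log|[P,q]|=\log[P:C_P(q)]$ is at least $\frac12\log|P|$. Summing over $p$ gives $\frac12\log|M|\leq\log n$.

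2. \emph{A chief series of $R$ has at most $5\log n$ non-central factors.} For $b\in R$ we have $|C_R(b)|\leq\prod|C_V(b)|$, the product being over the factors $V$ of the series. Therefore an element of $X$ acts non-trivially on at most $\log n$ factors. For each non-central factor $V$ choose a maximal normal subgroup $N_V$ of $R$ containing $C_R(V)$.

Pick a random $g\in G$, then a random element of $M_g$, and let $\xi\in X$ be a preimage of it. Suppose that $N_V$ has prime index $p$. In the above notation, $P\cap(N_V/R')$ is the kernel of a non-zero homomorphism $\lambda\colon P\to\mathbb F_p$. This kernel contains $[P,q]$ only if $q$ fixes $\lambda$, and the stabilizer of $\lambda$ is a proper subgroup of $Q$ because $P=[P,Q]$. Thus $M_g\not\leq N_V/R'$ with probability at least $1/2$, and $\xi\notin N_V$ with probability at least $1/4$. So there are at most $4\log n$ factors of this kind.

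Now consider the subgroups $N_V$ with $R/N_V$ non-abelian. The quotient of $R$ by their intersection is a direct product of non-abelian simple groups. By Theorem \ref{simple} all its elements are $\gamma_c$-values. Hence a single element of $X$ lies outside all these $N_V$, and there are at most $\log n$ factors of this kind.

3. \emph{The group $R$ is generated by at most $12\log n$ elements of $X$.} By the first step, at most $2\log n$ elements of $X$ generate $R$ modulo $R'$. We now descend a chief series of $R$ from $R'$. Let $A/B$ be a factor with $A\leq R'$, and suppose that the elements chosen so far generate a subgroup $H$ with $HA=R$. We claim that two more elements of $X$ suffice to achieve $HB=R$, and that none is needed if $A/B$ is central.

If $A/B$ is central, then $HB$ is normal with abelian quotient, so it contains $A$. If $A/B$ is abelian and $HB\neq R$, then $HB$ is a maximal subgroup, and we add any element of $X$ outside it. If $A/B$ is non-abelian, we add preimages in $X$ of two generators of one of its simple factors; they exist by Theorem \ref{simple}. This is enough, since $H$ permutes the simple factors transitively. The claim and the second step give the stated number of generators.

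Let $d\leq12\log n$ be the number of these generators. Then $[R:Z(R)]\leq n^d$, and Lemma \ref{schur} yields
$$\log|R|\leq2\log n+d(d+1)\log n\leq160(\log n)^3.\qedhere$$
\end{proof}

\section{Multilinear maps with few values}

In this section all spaces are finite-dimensional over $\mathbb F_p$, and every multilinear map has at least one argument. For such a map $f$ let $\nu(f)$ be the number of its non-zero values and $d(f)$ the dimension of their span. If $K$ is a subspace of the target, $f/K$ denotes $f$ taken modulo $K$.

\begin{lemma}\label{products}
Let $f$ and $g$ be multilinear maps on $V_1\times\dots\times V_r$. For a non-zero value $v$ of $g$ let $A_v$ be the span of the vectors $f({\bf x})$ with $g({\bf x})=v$. Then
$$\sum_v\dim A_v\geq(p-1)\bigl(d(f)d(g)\bigr)^\beta.$$
In particular, $\nu(f)\geq(p-1)d(f)^{2\beta}$, that is, $d(f)\leq(\nu(f)/(p-1))^\alpha$.
\end{lemma}
\begin{proof}
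The span $T$ of all tensors $f({\bf x})\otimes g({\bf x})$ is $\sum_vA_v\otimes v$. Rescaling one argument shows that each non-zero multiple $cv$ is a value of $g$, with $A_{cv}=A_v$. Hence $(p-1)\dim T\leq\sum_v\dim A_v$.

Let $\mathcal F$ and $\mathcal G$ be the spaces of multilinear forms obtained by composing $f$ and $g$ with linear functionals. Their dimensions are $d(f)$ and $d(g)$, and $\dim T$ is the dimension of the space of functions spanned by the products $\varphi\psi$ with $\varphi\in\mathcal F$, $\psi\in\mathcal G$. Choose coordinates in each $V_i$. These products are polynomials, homogeneous of degree two in each block of coordinates. Over any field the coefficients of a quadratic form are determined by its values. By induction on $r$ the same holds for our polynomials, so we may compute $\dim T$ in the polynomial ring.

Order the monomials lexicographically. The dimension of a space of polynomials equals the number of leading monomials of its non-zero elements. Let $A$ and $B$ be the sets of exponent vectors of the leading monomials in $\mathcal F$ and $\mathcal G$. Their entries are $0$ or $1$, and every vector in $A+B$ gives the leading monomial of some $\varphi\psi$. Theorem \ref{cube} shows that $\dim T\geq(d(f)d(g))^\beta$. For the last assertion take $g=f$.
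\end{proof}

The next lemma is in the spirit of the arguments for $p$-groups in \cite{vl}, where the breadth is lowered by passing to suitable quotients.

\begin{lemma}\label{shrink}
Let $f$ be multilinear on $V_1\times\dots\times V_r$. For each $v\in V_1$ let $K_v$ be a subspace containing $f(v,V_2,\dots,V_r)$. Then the mean of $\nu(f/K_v)$ over $v\in V_1$ is at most $\frac34\nu(f)$.
\end{lemma}
\begin{proof}
Let $S$ be the set of non-zero values. Give $s\in S$ the weight $0$ if $s\in K_v$, and the weight $1/|S\cap(s+K_v)|$ otherwise. The total weight is $\nu(f/K_v)$. Write $s=f(v_0,{\bf y})$. With probability at least $1/2$ we have $f(v,{\bf y})\neq0$. In that case $f(v_0+v,{\bf y})$ is a value different from $s$ and lying in $s+K_v$, so the weight of $s$ is at most $1/2$. Thus the mean weight of $s$ is at most $3/4$.
\end{proof}

We derive two consequences, one for each part of Theorem \ref{main}.

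\begin{lemma}\label{slices}
Let $f(u,v,{\bf y})$ be a multilinear map, where the tuple ${\bf y}$ may be empty. Suppose that $f$ takes at most $n$ values whenever $u$ is fixed, and also whenever $v$ is fixed. Put $D=(n/(p-1))^\alpha$ and $e=\max_vd(f(\cdot,v,\cdot))$. Then $d(f)\leq C_1e^\beta D^{1-\beta}$ for an absolute constant $C_1$.
\end{lemma}
\begin{proof}
We may assume that $e\geq1$. By Lemma \ref{products}, $e\leq D$. Let $E_u$ and $E^v$ be the spans of the values with $u$, respectively $v$, fixed. Take independent random vectors $u_1,u_2,\dots$ and $v_1,v_2,\dots$, and put $\rho=(3/4)^\alpha$.

Fix $u$ and let $K=E^{v_1}+\dots+E^{v_j}$. Applying Lemma \ref{shrink} $j$ times shows that the mean of $\nu(f(u,\cdot,\cdot)/K)$ is at most $(3/4)^jn$. By Lemma \ref{products} and the concavity of $t^\alpha$, the mean of $\dim(E_u+K)/K$ is at most $D\rho^j$. The same holds with the roles of the two arguments exchanged.

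Let $J\geq0$ be the least integer with $D\rho^J\leq e$. Add up the subspaces in the order
$$E^{v_1},\ \dots,\ E^{v_J},\ E_{u_1},\ E^{v_{J+1}},\ E_{u_2},\ E^{v_{J+2}},\ \dots$$
Almost surely their sum is the whole span of $f$. The first $J$ terms raise the dimension by at most $Je$. The mean increase due to $E_{u_i}$ is at most $D\rho^{J+i-1}\leq e\rho^{i-1}$, and that due to $E^{v_{J+i}}$ is at most $\min(e,D\rho^i)$. Therefore
$$d(f)\leq2e\Bigl(J+\frac1{1-\rho}\Bigr).$$
Finally, $J\leq1+\log(D/e)/\log(1/\rho)$, and $(1+\log t)/t^{1-\beta}$ is bounded for $t\geq1$.
\end{proof}

\begin{lemma}\label{tuples}
Let $r,T\geq0$ be integers, and let $F_\sigma\colon U_\sigma\times V^r\to E_\sigma$ be finitely many multilinear maps with $\sum_\sigma\nu(F_\sigma)<(4/3)^{T+1}$. There is a set $\Omega\subseteq V^r$ of size at most $\binom{r+T}{r}$ such that, for every $\sigma$, the span of the values of $F_\sigma$ is $\sum_{{\bf y}\in\Omega}F_\sigma(U_\sigma,{\bf y})$.
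\end{lemma}
\begin{proof}
We use induction on $r+T$. For $r=0$ take the empty tuple. Let $r\geq1$. By Lemma \ref{shrink} there is $a\in V$ such that
$$\sum_\sigma\nu(F_\sigma/K_\sigma)<(4/3)^T,$$
where $K_\sigma$ is the span of $F_\sigma(U_\sigma,a,V,\dots,V)$. Induction provides a set $\Omega_1$ of size at most $\binom{r+T-1}{r}$ for the maps $F_\sigma/K_\sigma$; if $T=0$, these maps vanish and we take $\Omega_1=\emptyset$. It also provides a set $\Omega_2\subseteq V^{r-1}$ of size at most $\binom{r+T-1}{r-1}$ for the maps $F_\sigma(\cdot,a,\cdot)$. Put $\Omega=\Omega_1\cup(\{a\}\times\Omega_2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Until the final proof in this section, $G$ is a non-trivial finite $p$-group with $|x|_k\leq n$ for all $x\in G$. Let $c$ be its class and $p^l$ its exponent, and abbreviate $\gamma_i(G)$ to $\gamma_i$. Number the pairs $(i,j)$ with $1\leq i\leq c$ and $0\leq j<l$ as $1,\dots,s$ in lexicographic order. If $(i,j)$ has number $\sigma$, put
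$$N_\sigma=\gamma_i^{p^j}\gamma_{i+1},\qquad W_\sigma=\gamma_{i+k}^{p^j}\gamma_{i+k+1},$$
and let $N_{s+1}=W_{s+1}=1$. These are two descending series, starting at $N_1=G$ and $W_1=\gamma_{k+1}$. The factors $U_\sigma=N_\sigma/N_{\sigma+1}$ and $E_\sigma=W_\sigma/W_{\sigma+1}$ are central and elementary abelian. Set $V=G/G^pG'$. Bars will denote images in these spaces.

Commutation induces a multilinear map from $\gamma_i/\gamma_{i+1}\times(G/G')^k$ to $\gamma_{i+k}/\gamma_{i+k+1}$ whose values generate the target. Restricting the first argument to $p^j$th powers, we obtain $\mathbb F_p$-multilinear maps
$$F_\sigma\colon U_\sigma\times V^k\to E_\sigma,\qquad F_\sigma(\bar h,\bar{\bf y})=\overline{[h,{\bf y}]},$$
whose values span $E_\sigma$. Conjugate elements have the same image in a central factor. So Lemma \ref{shift} shows that for $h\in N_\sigma$, $g\in G$ and ${\bf y}\in G^k$,
\begin{equation}\label{diff}
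[hg,{\bf y}][g,{\bf y}]^{-1}\ \text{ lies in }W_\sigma\text{ and has image }F_\sigma(\bar h,\bar{\bf y})\text{ in }E_\sigma.
\end{equation}

\begin{lemma}\label{fixedk}
If $T\geq0$ is an integer with $n^3<(4/3)^{T+1}$, then $\log|\gamma_{k+1}(G)|\leq\binom{k+T}{k}\log n$.
\end{lemma}
\begin{proof}
Fix ${\bf y}\in G^k$. The set $S=\{[g,{\bf y}];\ g\in G\}$ lies in $Y_k(y_1)$, so $|S|\leq n$. By \eqref{diff}, a coset of $W_\sigma$ that meets $S$ contains at least $|F_\sigma(U_\sigma,\bar{\bf y})|$ cosets of $W_{\sigma+1}$ that meet $S$. Hence
$$\prod_\sigma|F_\sigma(U_\sigma,\bar{\bf y})|\leq n.$$
Every non-zero value of $F_\sigma$ is the image of a $\gamma_{k+1}$-value in $W_\sigma\setminus W_{\sigma+1}$. Thus $\sum_\sigma\nu(F_\sigma)\leq n^3$ by Corollary \ref{outer}. With $\Omega$ as in Lemma \ref{tuples} we obtain $\prod_\sigma|E_\sigma|\leq n^{|\Omega|}$.
\end{proof}

For the bound independent of $k$ we have to compare different factors $E_\sigma$ with each other. Put $D=(n/(p-1))^\alpha$. For $a\in G$ let $e_\sigma(\bar a)$ be the dimension of the span of $F_\sigma(U_\sigma,\bar a,V,\dots,V)$.

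\begin{lemma}\label{layers}
For every $a\in G$ we have $\sum_\sigma e_\sigma(\bar a)^\beta\leq\sqrt2\,D^\beta$.
\end{lemma}
\begin{proof}
We start with a remark on an arbitrary non-empty set $S\subseteq W_1$. Let $\Delta_\tau(S)\leq E_\tau$ be spanned by the images of those elements of $SS^{-1}$ which lie in $W_\tau$. If $S$ meets exactly $t_\tau$ cosets of $W_\tau$, then $\dim\Delta_\tau(S)\leq t_{\tau+1}-t_\tau$. Indeed, a coset of $W_\tau$ in which $S$ meets $r\geq1$ cosets of $W_{\tau+1}$ contributes at most $r-1$ to the dimension. Summing over $\tau$ gives
\begin{equation}\label{tree}
|S|\geq1+\sum_\tau\dim\Delta_\tau(S).
\end{equation}

For a non-zero value $v$ of $F_\sigma(\cdot,\bar a,\cdot)$ let $S_{\sigma,v}$ be the set of elements of $Y_k(a)\cap W_\sigma$ with image $v$ in $E_\sigma$. These sets are non-empty and pairwise disjoint. Let $\tau>\sigma$, and suppose that $v=F_\sigma(\bar g,\bar a,\bar{\bf y})$ with $g\in N_\sigma$ and ${\bf y}\in G^{k-1}$. For every $h\in N_\tau$ both $[g,a,{\bf y}]$ and $[hg,a,{\bf y}]$ belong to $S_{\sigma,v}$. So $F_\tau(\bar h,\bar a,\bar{\bf y})\in\Delta_\tau(S_{\sigma,v})$ by \eqref{diff}.

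Apply Lemma \ref{products} to the two multilinear maps on $(U_\sigma\oplus U_\tau)\times V^{k-1}$ which send $((u,u'),\bar{\bf y})$ to $F_\tau(u',\bar a,\bar{\bf y})$ and to $F_\sigma(u,\bar a,\bar{\bf y})$ respectively. We have just seen that $A_v\leq\Delta_\tau(S_{\sigma,v})$, and therefore
$$\sum_v\dim\Delta_\tau(S_{\sigma,v})\geq(p-1)\bigl(e_\sigma(\bar a)e_\tau(\bar a)\bigr)^\beta.$$
By the same lemma there are at least $(p-1)e_\sigma(\bar a)^{2\beta}$ choices for $v$. Now \eqref{tree} yields
$$n\geq\sum_{\sigma,v}|S_{\sigma,v}|\geq(p-1)\sum_{\sigma\leq\tau}\bigl(e_\sigma(\bar a)e_\tau(\bar a)\bigr)^\beta\geq\frac{p-1}2\Bigl(\sum_\sigma e_\sigma(\bar a)^\beta\Bigr)^2.$$
Since $D^{2\beta}=n/(p-1)$, this is the assertion.
\end{proof}

\begin{lemma}\label{uniform}
We have $\log|\gamma_{k+1}(G)|\leq C_2n^\alpha$ for an absolute constant $C_2$.
\end{lemma}
\begin{proof}
Let $e_\sigma$ be the maximum of $e_\sigma(v)$ over $v\in V$, attained at $v_\sigma$, say. By linearity $e_\sigma\leq e_\sigma(v)+e_\sigma(v_\sigma-v)$ for all $v$, and so
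$$e_\sigma^\beta\leq e_\sigma(v)^\beta+e_\sigma(v_\sigma-v)^\beta.$$
Averaging over $v$, summing over $\sigma$ and using Lemma \ref{layers}, we find that $\sum_\sigma e_\sigma^\beta\leq3D^\beta$.

When its first or its second argument is fixed, $F_\sigma$ takes at most $n$ values, because these are images of elements of a set $X_k(g)$ or $Y_k(a)$. Hence Lemma \ref{slices} gives
$$\sum_\sigma\dim E_\sigma\leq C_1D^{1-\beta}\sum_\sigma e_\sigma^\beta\leq3C_1D.$$
Thus $\log|\gamma_{k+1}(G)|\leq3C_1n^\alpha(p-1)^{-\alpha}\log p$, and $(p-1)^{-\alpha}\log p$ is bounded independently of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be any group satisfying the hypothesis, which is inherited by subgroups and quotients. We may assume that $n\geq2$. By Corollary \ref{outer} the subgroup $\gamma_{k+1}(G)$ is finite, so it equals $\gamma_{k+1}(H)$ for a finitely generated subgroup $H$. The centralizer of $\gamma_{k+1}(H)$ in $H$ is nilpotent of finite index. Hence $H$ is residually finite, and $\gamma_{k+1}(H)$ embeds in a finite quotient of $H$. We may therefore assume that $G$ is finite.

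Let $R=\gamma_\infty(G)$. Write $G/R$ as the direct product of its Sylow subgroups $G_p$, and let $n_p$ be the maximum of $|x|_k$ in $G_p$. Then $\prod_pn_p\leq n$, and by Theorem \ref{residual}
\begin{equation}\label{split}
\log|\gamma_{k+1}(G)|\leq160(\log n)^3+\sum_p\log|\gamma_{k+1}(G_p)|.
\end{equation}
Only the primes with $n_p\geq2$ contribute. If there are $r$ of them, then each $n_p$ is at most $n/2^{r-1}$. By Lemma \ref{uniform} the last sum is at most $C_2r2^{-\alpha(r-1)}n^\alpha$. Since $r2^{-\alpha(r-1)}$ and $(\log n)^3/n^\alpha$ are bounded, (1) follows.

For $k=1$ part (2) is a consequence of \eqref{gm}. Let $k\geq2$, and put $t=1+(\log n)/k$ and $T=\lfloor8\log n\rfloor$. Then $n^3<(4/3)^{T+1}$ and $\log n\leq2^kt$. By Lemma \ref{fixedk} the sum in \eqref{split} is at most
$$\binom{k+T}{k}\sum_p\log n_p\leq\Bigl(\frac{3(k+T)}k\Bigr)^k\log n\leq48^kt^{k+1}.$$
Also $(\log n)^3\leq8^kt^3\leq8^kt^{k+1}$. This proves (2).
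\end{proof}

\section{Examples}\label{examples}

It remains to prove the lower bounds and to justify the restriction in Corollary \ref{outer}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $F$ be the free group of rank $d\geq2$. Put $L_j=\gamma_j(F)/\gamma_j(F)^2\gamma_{j+1}(F)$ and $V=L_1$. By Witt's formula the $\mathbb F_2$-space $L_j$ has dimension $\frac1j\sum_{i\mid j}\mu(i)d^{j/i}$, where $\mu$ is the M\"obius function. This number is at least $d^j/(2j)$, and is asymptotic to $d^j/j$ as $j\to\infty$.

(1) Take $d=2$ and $r=\lfloor\log_3(n-1)\rfloor$. Commutation induces a surjective linear map $L_j\otimes V^{\otimes r}\to L_{j+r}$. Its kernel $K$ has dimension $2^r\dim L_j-\dim L_{j+r}$, which is $o(\dim L_j)$ as $j\to\infty$. Let $k$ be so large that $2^r\dim K<\dim L_j$ for $j=k+1-r$.

For a linear functional $\lambda$ on $L_j$, the requirement that
$$\lambda\otimes1\colon L_j\otimes V^{\otimes r}\to V^{\otimes r}$$
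vanish on $K$ amounts to $2^r\dim K$ homogeneous linear equations. So it is met by some $\lambda\neq0$, and then $\lambda\otimes1$ induces a surjection $L_{k+1}\to V^{\otimes r}$. The preimage $N$ of its kernel in $\gamma_{k+1}(F)$ is normal in $F$. For $G=F/N$ we have $\gamma_{k+1}(G)\cong V^{\otimes r}$, and under this isomorphism every $\gamma_{k+1}$-value becomes a scalar multiple of a tensor $v_1\otimes\dots\otimes v_r$. There are only $3^r+1\leq n$ such elements. On the other hand $3^{r+1}\geq n$, so $\log|\gamma_{k+1}(G)|=2^r\geq\frac12n^\alpha$.

(2) If $\log n<2k$, the stated bound is less than 1, and the dihedral group of order $2^{k+2}$ will do. Otherwise take $d=\lfloor(\log n)/k\rfloor$ and $G=F/\gamma_{k+1}(F)^2\gamma_{k+2}(F)$. The commutator $[a,x_1,\dots,x_k]$ in $G$ depends only on the images of its entries in $V$, so $|a|_k\leq2^{dk}\leq n$. Since $d\geq2(\log n)/(3k)$,
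$$\log|\gamma_{k+1}(G)|\geq\frac{d^{k+1}}{2(k+1)}\geq\Bigl(\frac d2\Bigr)^{k+1}\geq\Bigl(\frac{\log n}{3k}\Bigr)^{k+1}.\qedhere$$
\end{proof}

Our last example also shows that the theorem of \cite{ddms} has no analogue with $\delta_2$ in place of a lower central word. The algebra used is modelled on the matrix representations of centre-by-metabelian groups studied by C. K. Gupta \cite{gupta}.

\begin{theorem}
There is a group $G$ in which the sets $\{[g,y];\ y\in G''\}$, for $g\in G$, have bounded finite size, while the word $[x,\delta_2]$ takes infinitely many values.
\end{theorem}
\begin{proof}
Let $A$ be the associative unital $\mathbb F_2$-algebra on generators $a,b,c,d$, subject to the following relations: all monomials of degree five vanish, and $x_1x_2x_3x_4=x_1x_3x_2x_4$ for all generators $x_i$. Let $J$ be the ideal generated by $a,b,c,d$. Then $H=1+J$ is a finite group. Let $I$ be the ideal spanned by $J^3$ and the elements $yz-zy$ with $y,z\in J$. We have $H'\leq1+I$ and $JIJ=0$.

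Let $B$ be the direct sum of infinitely many copies of the right module $A$, and put $G=B\rtimes H$. Then $G'\leq(BJ)H'$ and $G''\leq(BJI)H''$. The subgroup $BJI$ is central in $G$. Hence each of the sets in question has at most $|H''|$ elements.

Now consider the $\delta_2$-value
\begin{align*}
h&=[[1+a,1+b],[1+c,1+d]]\\
&=1+(ab-ba)(cd-dc)-(cd-dc)(ab-ba).
\end{align*}
In the expansion, $abcd$ is the only monomial that begins with $a$ and ends with $d$. The relations of degree four only identify monomials with the same first letter and the same last letter, so $h\neq1$. Therefore $[B,h]=B(h-1)$ is infinite, and it consists of values of $[x,\delta_2]$.
\end{proof}

\end{document}
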